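\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\conv}{Conv}
\newcommand{\stirling}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Convex hulls of random walks]{Convex hulls of random walks: absorption probabilities by inserting one step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the formula of Kabluchko, Vysotsky and Zaporozhets for the probability that the convex hull of a symmetric random walk in $\R^d$ avoids the origin. It applies to all symmetrically exchangeable increments in general position. The proof is an induction on the number of steps, and its only geometric ingredient is that $r$ successive cuts divide a convex set into $r+1$ pieces. It uses no theory of hyperplane arrangements, no deformations or cycle decompositions, and neither Wendel's nor Sparre Andersen's theorem. The same argument gives the formulas for bridges and for type $D_n$.
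\end{abstract}

\maketitle

\section{Introduction}

\subsection{The absorption formula}
Consider random vectors $\xi_1,\dots,\xi_n$ in $\R^d$, where $n,d\ge1$, and their partial sums $S_k=\xi_1+\dots+\xi_k$. The walk $S_1,\dots,S_n$ \emph{absorbs} the origin if $0\in\conv(S_1,\dots,S_n)$. Define the numbers $B(n,k)$, $k\in\Z$, by
\begin{equation}\label{eq:B}
(t+1)(t+3)\cdots(t+2n-1)=\sum_k B(n,k)\,t^k .
\end{equation}
Our aim is a simple proof of the following result of Kabluchko, Vysotsky and Zaporozhets~\cite[Theorem~1.1]{KVZ}.

\begin{theorem}\label{theo:intro}
Suppose that $\xi_1,\dots,\xi_n$ are i.i.d., that $\xi_1$ and $-\xi_1$ have the same law, and that this law vanishes on all affine hyperplanes. Then
\[
\P[0\notin\conv(S_1,\dots,S_n)]=\frac{2}{2^nn!}\sum_{k=1}^{\lceil d/2\rceil}B(n,d-2k+1).
\]
\end{theorem}

The case $d=1$ goes back to Sparre Andersen~\cite{SA}, and the planar case was solved by Vysotsky and Zaporozhets~\cite{VZ}.

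\subsection{Earlier proofs}
We know of four proofs in general dimension. The original one~\cite{KVZ} counts the Weyl chambers met by a generic subspace. It relies on the theorems of Whitney and Zaslavsky, on the characteristic polynomial of the arrangement of type $B_n$, and on a comparison of open and closed chambers. Petrov, Randon-Furling and Zaporozhets~\cite{PRZ} use generating functions and the conic Gauss--Bonnet formula. Kabluchko and Tarasov~\cite{KT} show that the number of absorbing signed rearrangements of the steps is invariant under generic deformations, and evaluate it at a special configuration by means of records and Wendel's theorem~\cite{Wendel}.

The shortest of the four appears to be that of Bolotin and Zaporozhets~\cite{BZ}. They use an averaging identity for valuations, taken from their earlier work, to replace partial sums by sums over the cycles of a random permutation. They then apply Wendel's theorem and sum over the number of cycles. Their reduction to cycles also covers walks without symmetry, which we do not consider.

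\subsection{The method and its sources}
Take a walk with $n-1$ steps and a further step $z\ne0$. There are $2n$ ways to insert $z$ or $-z$ into the walk. There are also $2n-1$ ways to keep the number of steps at $n-1$: add $z$ or $-z$ to one of the steps, or discard $z$. We show that the number of absorbing walks in the first list exceeds the number in the second by one if the projection of the walk along $z$ absorbs the origin, and by zero otherwise. The reason is that the two lists label the pieces and the cuts of a single convex set. Summing over rearrangements gives the recurrence of the numbers $B(n,k)$, and the theorem follows by induction. The proof quotes no results and is about as long as a proof of Wendel's theorem alone.

The ingredients have a history. The description of absorption by monotone linear relations, and the averaging over signed permutations, come from~\cite{KVZ}. Counting pieces by counting cuts is the induction of Steiner and Schl\"afli that underlies~\cite{Wendel}. Cover~\cite{Cover} used such an induction to obtain a Stirling-type recurrence for linearly inducible orderings. In the language of arrangements it is deletion and restriction~\cite{OT}, applied here to the $2n-1$ mirrors of $B_n$ that involve the last coordinate. The additivity under cuts of the indicator of non-emptiness is classical, and is also used in~\cite{BZ}.

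The recurrence for the absorption probabilities is not new either. It is stated in~\cite{KT}, where, after the proof of the formula, it is also explained by an insertion argument. Our comparison with that argument rests on its outline and its one-dimensional version in~\cite[Sections~1 and~2]{KT}. In that version the inserted step is smaller than all the others, a choice allowed because the count is already known not to depend on the steps. The contribution of the present note is an exact identity for an \emph{arbitrary} nonzero inserted step, Lemma~\ref{lem:insert}, which yields the independence from the steps and the value of the count at once.

\medskip
The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:cut} and~\ref{sec:proofB} contain the entire proof of Theorem~\ref{theo:intro} and of its extension to dependent increments. Sections~\ref{sec:proofA} and~\ref{sec:proofD} treat the other two types, and we end with a question.

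\section{Main results: walks and bridges}\label{sec:results}

The three theorems of this section are due to~\cite{KVZ}. A \emph{signed rearrangement} of a tuple $(x_1,\dots,x_n)$ is a tuple $(\eta_1x_{\sigma(1)},\dots,\eta_nx_{\sigma(n)})$, where $\sigma$ is a permutation and $\eta_i=\pm1$. We always count these with multiplicity, so there are $2^nn!$ of them. A list of vectors in a $d$-dimensional space is in \emph{general position} if any $d$ or fewer of its entries are linearly independent. For a list of at least $d$ vectors it is enough to require this of any $d$ entries, which is how the assumption is phrased in~\cite{KVZ}.

\subsection{Type $B_n$: Symmetric walks}
Call $(\xi_1,\dots,\xi_n)$ \emph{symmetrically exchangeable} if all its signed rearrangements have the same law.

\begin{theorem}\label{theo:B}
If $(\xi_1,\dots,\xi_n)$ is symmetrically exchangeable and $S_1,\dots,S_n$ are a.s.\ in general position, then
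\[
\P[0\in\conv(S_1,\dots,S_n)]=\frac{2}{2^nn!}\sum_{j\ge0}B(n,d+1+2j).
\]
\end{theorem}

\subsection{Type $A_{n-1}$: Bridges}
Write $t(t+1)\cdots(t+n-1)=\sum_k\stirling nk t^k$.

\begin{theorem}\label{theo:A}
Let $n\ge2$. If the law of $(\xi_1,\dots,\xi_n)$ is invariant under permutations, $S_n=0$ a.s., and $S_1,\dots,S_{n-1}$ are a.s.\ in general position, then
\[
\P[0\in\conv(S_1,\dots,S_{n-1})]=\frac2{n!}\sum_{j\ge0}\stirling n{d+2+2j}.
\]
\end{theorem}

\subsection{Type $D_n$: Both signs of the last step}
Put $S_n^*=S_{n-1}-\xi_n$ and write $(t+1)(t+3)\cdots(t+2n-3)(t+n-1)=\sum_kD(n,k)t^k$.

\begin{theorem}\label{theo:D}
Let $n\ge2$. Suppose that the law of $(\xi_1,\dots,\xi_n)$ is invariant under the signed rearrangements with an even number of minus signs, and that each of the lists $S_1,\dots,S_n$ and $S_1,\dots,S_{n-1},S_n^*$ is a.s.\ in general position. Then
\[
\P[0\in\conv(S_1,\dots,S_n,S_n^*)]=\frac2{2^{n-1}n!}\sum_{j\ge0}D(n,d+1+2j).
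\]
\end{theorem}

\section{Cutting a convex set}\label{sec:cut}

\subsection{Cells and walls}
Let $K$ be a convex set in a real vector space, and let $t,\ell_1,\dots,\ell_r$ be linear functions with $\ell_1\le\dots\le\ell_r$ on $K$. Put $\ell_0=-\infty$ and $\ell_{r+1}=+\infty$. The \emph{levels} $\ell_1,\dots,\ell_r$ define the \emph{cells} and the \emph{walls}
\[
P_j=K\cap\{\ell_j\le t\le\ell_{j+1}\}\quad(0\le j\le r),\qquad
W_j=K\cap\{t=\ell_j\}\quad(1\le j\le r).
\]

\begin{lemma}\label{lem:cut}
We have $\#\{j\colon P_j\ne\varnothing\}=\ind\{K\ne\varnothing\}+\#\{j\colon W_j\ne\varnothing\}$.
\end{lemma}

\begin{proof}
We may assume $K\neq\varnothing$. The cells cover $K$; let $P_a$ and $P_b$ be the first and the last non-empty ones. If $a<j\le b$, then $t\le\ell_j$ on $P_a$ and $t\ge\ell_j$ on $P_b$, so a segment from $P_a$ to $P_b$ meets $W_j$. Since $W_j\subset P_{j-1}\cap P_j$, the non-empty walls are exactly those with $a<j\le b$, and the non-empty cells are exactly those with $a\le j\le b$.
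\end{proof}

\subsection{Inserting a step}
Let $y=(y_1,\dots,y_m)$, $m\ge1$, be a tuple in a real vector space $V$, with partial sums $s_1,\dots,s_m$. Put $I(y)=\ind\{0\in\conv(s_1,\dots,s_m)\}$. With $c_{m+1}=0$ we have $\sum_i c_iy_i=\sum_k(c_k-c_{k+1})s_k$, and the weights on the right add up to $c_1$. Hence
\begin{equation}\label{eq:abel}
I(y)=1\iff\sum_{i=1}^mc_iy_i=0\ \text{ for some }\ c_1\ge\dots\ge c_m\ge0,\ \text{not all zero},
\end{equation}
and one may require $c_1=1$.

\begin{lemma}\label{lem:insert}
Let $z\in V\setminus\{0\}$, let $\pi\colon V\to V/\R z$ be the quotient map, and write $\pi y=(\pi y_1,\dots,\pi y_m)$. Then
\begin{multline}\label{eq:insert}
\sum_{j=0}^m\sum_{\eps=\pm1}I(y_1,\dots,y_j,\eps z,y_{j+1},\dots,y_m)\\
=I(\pi y)+I(y)+\sum_{j=1}^m\sum_{\eps=\pm1}I(y_1,\dots,y_j+\eps z,\dots,y_m).
\end{multline}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cut} to the convex set
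\[
K=\Bigl\{(c,t)\in\R^m\times\R\colon\ 1=c_1\ge\dots\ge c_m\ge0,\ \ \sum_{i=1}^m c_iy_i+tz=0\Bigr\}
\]
and the $2m+1$ levels
\[
-c_1\le\dots\le-c_m\le0\le c_m\le\dots\le c_1 .
\]
By~\eqref{eq:abel}, the set $K$ is non-empty iff $I(\pi y)=1$, the wall $\{t=0\}$ is non-empty iff $I(y)=1$, and the wall $\{t=\eps c_j\}$ is non-empty iff $I(y_1,\dots,y_j+\eps z,\dots,y_m)=1$. These are the terms on the right of~\eqref{eq:insert}.

The cells are given by $c_j\ge\eps t\ge c_{j+1}$, for $0\le j\le m$ and $\eps=\pm1$, where $c_0=+\infty$ and $c_{m+1}=0$. A point of such a cell provides coefficients $(c_1,\dots,c_j,\eps t,c_{j+1},\dots,c_m)$ as in~\eqref{eq:abel} for the tuple $(y_1,\dots,y_j,\eps z,y_{j+1},\dots,y_m)$. Conversely, any such coefficients have $c_1>0$: otherwise all $c_i$ vanish, and then so does $t$ because $z\ne0$. Dividing by $c_1$ gives a point of the cell. Thus the left side of~\eqref{eq:insert} counts the non-empty cells.
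\end{proof}

\section{Proofs: Induction on the number of steps}

\subsection{Type $B_n$: Proofs of Theorems~\ref{theo:B} and~\ref{theo:intro}}\label{sec:proofB}
For $n\ge1$ and $d\ge0$ put $a(n,d)=2\sum_{j\ge0}B(n,d+1+2j)$. Setting $t=\pm1$ in~\eqref{eq:B} shows that the even and the odd coefficients each add up to $2^{n-1}n!$. Also $B(n,k)=B(n-1,k-1)+(2n-1)B(n-1,k)$. Hence $a(n,0)=2^nn!$, and for $d\ge1$,
\begin{equation}\label{eq:a}
a(1,d)=0,\qquad a(n,d)=a(n-1,d-1)+(2n-1)\,a(n-1,d)\quad(n\ge2).
\end{equation}

Let $x=(x_1,\dots,x_n)$ be a tuple in a $d$-dimensional space. Denote by $N(x)$ the sum of $I$ over all signed rearrangements of $x$. Call $x$ \emph{generic} if every signed rearrangement of $x$ has partial sums in general position.

\begin{lemma}\label{lem:count}
If $x$ is generic, then $N(x)=a(n,d)$.
\end{lemma}

\begin{proof}
If $d=0$, every signed rearrangement absorbs the origin, so $N(x)=2^nn!$. Let $d\ge1$. Then $x_n\ne0$, being the first partial sum of a rearrangement. For $n=1$ this gives $N(x)=0$, and we continue by induction on $n$.

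For $n\ge2$ put $x'=(x_1,\dots,x_{n-1})$, and sum~\eqref{eq:insert} with $z=x_n$ over all signed rearrangements $y$ of $x'$. On the left, each signed rearrangement of $x$ occurs once. On the right, if $y_j=\eta x_i$, then $y_j\pm x_n$ are the two vectors $\eta(x_i\pm x_n)$. Therefore
\begin{equation}\label{eq:N}
N(x)=N(\pi x')+N(x')+\sum_{i=1}^{n-1}\sum_{\eps=\pm1}N(x_1,\dots,x_i+\eps x_n,\dots,x_{n-1}).
\end{equation}

The $2n-1$ tuples on the right other than $\pi x'$ are generic. Indeed, the partial sums of any signed rearrangement of one of them form a sublist of the partial sums of a signed rearrangement of $x$: append $x_n$, or split the merged step in two.

The tuple $\pi x'$ is generic in dimension $d-1$. To see this, let $s_1,\dots,s_{n-1}$ be the partial sums of a signed rearrangement $y$ of $x'$, and take $i_1<\dots<i_k$ with $k\le d-1$. The vectors $x_n,x_n+s_{i_1},\dots,x_n+s_{i_k}$ are partial sums of $(x_n,y_1,\dots,y_{n-1})$, so they are linearly independent. Hence so are $\pi s_{i_1},\dots,\pi s_{i_k}$.

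By the induction hypothesis, the right side of~\eqref{eq:N} is $a(n-1,d-1)+(2n-1)a(n-1,d)$, which equals $a(n,d)$ by~\eqref{eq:a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:B}]
The finitely many signed rearrangements of $\xi=(\xi_1,\dots,\xi_n)$ all have the law of $\xi$. So $\xi$ is a.s.\ generic, and $2^nn!\,\E I(\xi)=\E N(\xi)=a(n,d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:intro}]
The increments are symmetrically exchangeable. Let $i_1<\dots<i_k$ with $k\le d$, and condition on $\xi_1,\dots,\xi_{i_k-1}$. Then $S_{i_k}$ lies in the span of $S_{i_1},\dots,S_{i_{k-1}}$ only if $\xi_{i_k}$ lies in a fixed affine subspace of dimension less than $d$, which has probability zero. Thus $S_1,\dots,S_n$ are a.s.\ in general position, and Theorem~\ref{theo:B} applies. Pass to the complement, using $\sum_{j\in\Z}B(n,d+1+2j)=2^{n-1}n!$.
\end{proof}

\subsection{Type $A_{n-1}$: Proof of Theorem~\ref{theo:A}}\label{sec:proofA}
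For a tuple $y$ of length $m\ge2$ with sum zero, put $J(y)=I(y_1,\dots,y_{m-1})$. Adding a constant to all $c_i$ does not change $\sum c_iy_i$. So, by~\eqref{eq:abel}, $J(y)=1$ iff $\sum c_iy_i=0$ for some non-constant sequence $c_1\ge\dots\ge c_m$, and one may require $c_1=1$ and $c_m=0$.

Now suppose instead that $y_1+\dots+y_m+z=0$, where $z\ne0$ and $m\ge2$. Apply Lemma~\ref{lem:cut} to
\[
K=\Bigl\{(c,t)\colon\ 1=c_1\ge\dots\ge c_m=0,\ \ \sum_{i=1}^m c_iy_i+tz=0\Bigr\}
\]
with the levels $c_m\le\dots\le c_1$. Identifying the cells and the walls as in Lemma~\ref{lem:insert}, we get
\begin{equation}\label{eq:insertA}
\sum_{j=0}^mJ(y_1,\dots,y_j,z,y_{j+1},\dots,y_m)=J(\pi y)+\sum_{j=1}^mJ(y_1,\dots,y_j+z,\dots,y_m).
\end{equation}
The normalization $c_1=1$, $c_m=0$ loses nothing on the left. Indeed, if $c_1=c_m$ in a monotone relation $\sum c_iy_i+tz=0$, then $(t-c_1)z=0$, so the whole coefficient sequence is constant.

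Let $x=(x_1,\dots,x_n)$, $n\ge2$, be a tuple with sum zero in a $d$-dimensional space, and let $M(x)$ be the sum of $J$ over its $n!$ permutations. Call $x$ generic now if, for each permutation, the first $n-1$ partial sums are in general position. We claim that then
\[
M(x)=2\sum_{j\ge0}\stirling n{d+2+2j}.
\]
Both sides equal $n!$ if $d=0$ (set $t=\pm1$ in the definition of $\stirling nk$), and both vanish if $n=2$ and $d\ge1$. Otherwise $n\ge3$ and $x_n\ne0$. Summing~\eqref{eq:insertA} with $z=x_n$ over the permutations $y$ of $x'=(x_1,\dots,x_{n-1})$ gives
\[
M(x)=M(\pi x')+\sum_{i=1}^{n-1}M(x_1,\dots,x_i+x_n,\dots,x_{n-1}).
\]
As in Lemma~\ref{lem:count}, splitting the merged step shows that the tuples in the sum are generic, and placing $x_n$ first shows that $\pi x'$ is generic in dimension $d-1$. The claim follows by induction from $\stirling nk=\stirling{n-1}{k-1}+(n-1)\stirling{n-1}k$. Finally, $\xi=(\xi_1,\dots,\xi_n)$ is a.s.\ generic, and $n!\,\E J(\xi)=\E M(\xi)$. \qed

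\subsection{Type $D_n$: Proof of Theorem~\ref{theo:D}}\label{sec:proofD}
Multiply $\xi_n$ by an independent uniform sign. This preserves the convex hull in question and the general position assumptions. The new tuple has the law of a uniformly random signed rearrangement of the old one, so we may assume that $\xi$ is symmetrically exchangeable. Cut the convex set
\[
K=\Bigl\{c\in\R^n\colon\ 1=c_1\ge\dots\ge c_{n-1}\ge|c_n|,\ \ \sum_{i=1}^n c_i\xi_i=0\Bigr\}
\]
by the single wall $c_n=0$. Lemma~\ref{lem:cut} and~\eqref{eq:abel} give
\begin{equation}\label{eq:D}
\ind\{K\ne\varnothing\}=I(\xi_1,\dots,\xi_n)+I(\xi_1,\dots,\xi_{n-1},-\xi_n)-I(\xi_1,\dots,\xi_{n-1}).
\end{equation}
If $K\ne\varnothing$, then one of the first two terms on the right is $1$, so $0\in\conv(S_1,\dots,S_n,S_n^*)$. Conversely, a vanishing convex combination of $S_1,\dots,S_n,S_n^*$, expanded in the $\xi_i$, gives a point of $K$. Taking expectations in~\eqref{eq:D} and using Theorem~\ref{theo:B}, we find that the required probability is
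\[
\frac{a(n,d)-n\,a(n-1,d)}{2^{n-1}n!}.
\]
It remains to note that $B(n,k)-nB(n-1,k)=D(n,k)$, since $(t+2n-1)-n=t+n-1$. \qed

\section{An open question}

Identity~\eqref{eq:N} holds whenever $n\ge2$ and $x_n\ne0$, with no general position assumption. It therefore applies to the simple random walk on $\Z^d$, whose absorption probability was asked for in~\cite{KVZ} and reduced to cycle sums in~\cite{BZ}. However, merging and projecting lead out of the class of simple random walks.

\begin{problem}
Is there a class of lattice walks, containing the simple random walk on $\Z^2$, on which~\eqref{eq:N} becomes an explicitly solvable recurrence?
\end{problem}

\end{document}
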